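\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\coind}{coind}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ov}{\overline}

\begin{document}
\title[The Caldero--Chapoton map at arbitrary seeds]{The locally free Caldero--Chapoton map at arbitrary seeds of acyclic cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

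\begin{abstract}
Fu, Geng and Liu proved that in type $\mathrm C$ the cluster variables are given, at every initial seed, by Euler characteristics of Grassmannians of locally free submodules. We determine all acyclic cluster algebras for which this holds. With the minimal symmetrizer, it holds if and only if the Cartan matrix is symmetric, of rank two, of finite type, of untwisted affine type, or of type $A^{(2)}_{2l}$. With any other symmetrizer it holds in these cases and in all remaining affine types. For transjective cluster variables it holds in every type, at every seed and for every symmetrizer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Caldero--Chapoton formula \cite{CC} expresses a cluster variable through Euler characteristics of quiver Grassmannians. For skew-symmetric exchange matrices it is available at every initial seed \cite{CK,Palu,DWZ}. For skew-symmetrizable matrices, Gei\ss, Leclerc and Schr\"oer \cite{GLS5} placed a truncated polynomial ring at each vertex and kept only the submodules that are free over these rings. They proved the resulting formula for acyclic seeds of finite type. Mou \cite{Mou} proved it in rank two, and Mou and Su \cite{MS} for acyclic seeds of affine type.

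Fu, Geng and Liu \cite{FGL} used cluster tubes to obtain such a formula at \emph{every} seed of type $\mathrm C$. Labardini-Fragoso and Mou \cite{LM} did the same for a class of unpunctured orbifolds, which includes affine type $\mathrm C$. Both works use the minimal symmetrizer. Formulas of a different kind use group actions \cite{Dem}, finite fields \cite{Rup}, or traces of monodromy over $\C((t))$ \cite{Fei}.

In this paper we find the exact range of the theorem of Fu, Geng and Liu among cluster algebras that have an acyclic seed (Theorem~\ref{t:main}). In place of the cluster tube we use an orbit category of perfect complexes over the algebras of \cite{GLS1}, which exists in all types, and we work with principal coefficients. The formula holds at every seed and for every symmetrizer in all finite types, in all untwisted affine types and in type $A_{2l}^{(2)}$. In the four remaining affine types it holds at every seed exactly when the symmetrizer is not minimal. In every non-symmetric indefinite type of rank at least three, it fails at some seed for the minimal symmetrizer, although it always holds for transjective variables. We do not decide whether a non-minimal symmetrizer can serve all seeds in these indefinite types.

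The proof asks whether a locally free submodule lifts to the order over $\C[[t]]$ introduced in \cite{GLS}. For transjective objects there is no obstruction. In affine type the obstructions are controlled by one number attached to each tube, which we compute from a quadratic equation. In indefinite type we use the braid group action to produce a seed at which one coefficient is too large.

Several ingredients are adapted from earlier work. The lifting argument follows the change of symmetrizer in \cite{GLS2} and the smoothness argument of \cite{CR}. Proposition~\ref{p:free} is the analogue of a result of Crawley-Boevey for quivers \cite{CB96}. One of our two $\C^\times$-actions is the counterpart of the action used in \cite{FGL}. Proposition~\ref{p:fold} is the folding method of \cite{Dup,Dem}, and the matrix $C(u)$ of Section~\ref{ss:tubes} is a deformed Cartan matrix in the spirit of \cite{FM}.

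Section~\ref{s:prel} sets up the algebras and the orbit category, and Section~\ref{s:main} states the main theorem. In Section~\ref{s:exc} we reformulate it and study exceptional complexes. Section~\ref{s:gr} treats the Grassmannians, and Section~\ref{s:proof} contains the proof and an example.

\medskip
\noindent{\bf Convention.}
Put $R=\C[[t]]$, $K=\C((t))$ and $O_a=\C[[t^{1/a}]]$. Modules are finitely generated right modules. A lattice is a module that is free over $R$, and $\rk$ and $(-)^\vee$ denote rank and dual over $R$. For a lattice or a complex of lattices $X$ we write $X_m=X/t^mX$, $\ov X=X_1$ and $X_K=X\otimes_RK$. The Euler characteristic is denoted by $\chi$. Affine types are named as in \cite{Kac}.

\section{Cluster algebras and orbit categories}\label{s:prel}

\subsection{Cluster algebras}
For a skew-symmetrizable matrix $B=(b_{ij})$, let $\ca(B)$ be the cluster algebra with principal coefficients $y_1,\dots,y_n$ and initial cluster $x_1,\dots,x_n$. Each cluster variable has the form $x^gF(\hat y_1,\dots,\hat y_n)$, where $\hat y_j=y_j\prod_ix_i^{b_{ij}}$. The vector $g$ and the polynomial $F$ determine the corresponding variable for every choice of coefficients \cite{FZ}.

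\subsection{The algebras of Gei\ss, Leclerc and Schr\"oer}
Fix a connected symmetrizable Cartan matrix $C=(c_{ij})$ of size $n$ and an acyclic orientation $\Omega$. Let $D=\operatorname{diag}(d_i)$ be the minimal symmetrizer, so that $DC$ is symmetric and $\gcd(d_1,\dots,d_n)=1$. Every symmetrizer is $mD$ for some $m\ge1$. Put $d=\max d_i$ and $g_{ij}=\gcd(c_{ij},c_{ji})$.

Let $\Lambda$ be the tensor algebra over $\prod_iO_{d_i}$ of the bimodules $\C[[t^{1/d_i},t^{1/d_j}]]^{\oplus g_{ij}}$, one for each oriented edge. It is an $R$-order. Its quotient $\Lambda_m$ is the algebra $H(C,mD,\Omega)$ of \cite{GLS1}, and $\Lambda_K$ is a hereditary $K$-algebra of type $C$ \cite{GLS}.

More generally, let $\Gamma$ be an $R$-order with a complete set of orthogonal idempotents $e_i$ and $R$-subalgebras $O_{a_i}\subseteq e_i\Gamma e_i$. A $\Gamma_m$-module $U$ is \emph{locally free} if each $Ue_i$ is free over $O_{a_i}/(t^m)$. The ranks of these modules form its \emph{rank vector}.

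\begin{theorem}[\cite{GLS1}, {\cite[Theorems 1.1 and 1.2]{GLS}}]\label{t:gls}
Let $m\geq 1$.
\begin{enumerate}
\item A $\Lambda_m$-module is locally free if and only if it has finite projective dimension. In that case its projective and injective dimensions are at most $1$.
\item The maps $X\mapsto X_m$ and $X\mapsto X_K$ are bijections from rigid $\Lambda$-lattices to rigid locally free $\Lambda_m$-modules and to rigid $\Lambda_K$-modules, up to isomorphism. They preserve indecomposability and identify the exchange graphs of support tilting pairs.
\item An indecomposable rigid locally free $\Lambda_m$-module has endomorphism ring $\C[\varepsilon]/(\varepsilon^{md_i})$ for some $i$.
\end{enumerate}
\end{theorem}

The exchange graph in (2) is connected \cite{BMRRT,Hub}. We view a support tilting pair $(T',P)$ as the two-term silting complex $T'\oplus P[1]$ in $\cd=K^b(\operatorname{proj}\Lambda)$. An \emph{exceptional complex} is an object $X[s]$ with $X$ an indecomposable rigid lattice; we call $s$ its \emph{shift}. By (3) with $m=2$, the ring $\End(X)$ is a discrete valuation ring, so it is $O_a$ for some $a$. We call $a$ the \emph{weight} of $X$.

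\begin{lemma}\label{l:lift}
Let $N$ be a $\Gamma$-lattice, $U\subseteq N_s$ a locally free submodule and $Q=N_s/U$. Then $U$ lifts to a locally free submodule of $N_{s+1}$ if and only if a certain class in $\Ext^1_{\ov\Gamma}(\ov U,\ov Q)$ vanishes. In that case the lifts form an affine space under $\Hom_{\ov\Gamma}(\ov U,\ov Q)$. If all data are graded with $\deg t=1$, the same holds for graded lifts, with the parts of degree $-s$ of these two spaces.
\end{lemma}
\begin{proof}
Let $U^+$ be the preimage of $U$ in $N_{s+1}$. There is an exact sequence $0\to\ov Q\to U^+/tU^+\to\ov U\to0$, whose first map is multiplication by $t^s$. The lifts of $U$ correspond to its splittings.
\end{proof}

\subsection{Extensions between rigid lattices}

\begin{proposition}\label{p:free}
If $X$ and $Y$ are rigid $\Lambda$-lattices, then $\Ext^1_\Lambda(X,Y)$ is free over $R$.
\end{proposition}
\begin{proof}
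Call a support tilting pair $T=T'\oplus P[1]$ \emph{good} if, for every rigid lattice $Y$, the torsion part $L$ of $\ov Y$ for the torsion class $\Fac\ov{T'}$ is locally free.

Suppose that $T$ is good. Then $\Ext^1(L,\ov Y/L)$ is a quotient of $\Ext^1(\ov Y,\ov Y)=0$. By Lemma~\ref{l:lift}, $L$ lifts to a sublattice of $Y$. Since $\Ext^1(\ov{T'},L)=0$, the Euler form gives
\[\dim\Hom(\ov{T'},\ov Y)=\dim\Hom(\ov{T'},L)\le\rk\Hom(T',Y).\]
The left side exceeds the right side by the dimension of the kernel of $t$ on $\Ext^1(T',Y)$. Hence $\Ext^1(T',Y)$ is free. As $\Lambda$ is good, it remains to show that the mutation of a good $T$ at a summand $T_k$ is good.

There is an exceptional lattice $E$ such that $\RHom(T_j,E)=0$ for $j\ne k$ and $\RHom(T_k,E)$ is free of rank one over $\End(T_k)$. Indeed, this is true over $K$, and the cohomology is torsion-free by the previous paragraph. Let $\mathcal W$ be the category of $\ov\Lambda$-modules $N$ with $\RHom(\ov T_j,N)=0$ for $j\neq k$. Tilting by $\ov T$ identifies $\mathcal W$ with the $\End(\ov T)$-modules supported at $k$. Thus $\mathcal W\simeq\operatorname{mod}\End(\ov T_k)$, and $\ov E$ corresponds to the free module of rank one.

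Let $L\subseteq L'$ be the torsion parts of $\ov Y$ for $T$ and its mutation, in the appropriate order. Then $N=L'/L$ lies in $\mathcal W$. We have $\Ext^1(L',\ov Y)=0$ because $\ov Y$ is rigid of injective dimension at most $1$. Since $\Hom(L',\ov Y/L')=0$, the module $L'$ is rigid. Together with $\Hom(L,N)=0$, this gives injections
\[\Ext^1(N,N)\hookrightarrow\Ext^1(L',N)\hookrightarrow\Ext^2(L',L).\]
The last group vanishes because one of $L,L'$ is locally free. A rigid module over $\C[\varepsilon]/(\varepsilon^a)$ is free, so $N$ is a sum of copies of $\ov E$. Hence both $L$ and $L'$ are locally free.
\end{proof}

Thus $\RHom$ between exceptional complexes has free cohomology. This cohomology commutes with reduction modulo $t^m$, and its vanishing can be tested over $K$. We use this without further comment.

A sequence $(X^1,\dots,X^r)$ of exceptional complexes is \emph{exceptional} if $\RHom(X^j,X^i)=0$ for $j>i$. We need the following facts about $\Lambda_K$ \cite{CB93,Rin,GL}. For $i<j$, the complex $\RHom(X^i,X^j)$ is concentrated in one degree. The perpendicular categories of an exceptional sequence are module categories of hereditary algebras with $n-r$ simple modules. The braid group acts transitively on complete exceptional sequences, up to shifts. In particular, the weights in a complete sequence are $d_1,\dots,d_n$ in some order.

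\subsection{The orbit category}\label{ss:orbit}
Let $\nu=-\otimes^{L}_\Lambda\Lambda^\vee$, $\tau=\nu[-1]$ and $\Phi=\tau^{-1}[1]$. These are autoequivalences of $\cd$, and $\RHom(X,\nu Y)\cong\RHom(Y,X)^\vee$. By Proposition~\ref{p:free} they preserve exceptional complexes. Let $\cc_m$ be the category of finite sums of exceptional complexes, with
\[\Hom_{\cc_m}(X,Y)=\bigoplus_{r\in\Z}\Hom_{\cd}(X,\Phi^rY)_m .\]
It is a full subcategory of the orbit category $K^b(\operatorname{proj}\Lambda_m)/\tau^{-1}[1]$. Replacing $R/(t^m)$ by $K$ gives the sums of indecomposable rigid objects in the cluster category $\cc_K$ of $\Lambda_K$ \cite{BMRRT}.

We represent the indecomposable objects of $\cc_m$ by exceptional lattices and by shifted projectives $P[1]$. The basic maximal rigid objects $T=\bigoplus_{i=1}^nT_i$ are then the support tilting pairs, and only $r=0,1$ contribute to the sum above. An indecomposable object is \emph{transjective} if its $\tau$-orbit contains a projective lattice.

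Fix $T$, numbered so that $R_i=\End_\cd(T_i)$ is $O_{d_i}$, and let $\varepsilon_i=t^{1/d_i}\in R_i$. Put
\[A=A'\oplus A'',\qquad A'=\End_\cd(T),\qquad A''=\Hom_\cd(T,\Phi T),\]
so that $\End_{\cc_m}(T)=A_m$. The order $A'$ is triangular with diagonal entries $R_i$.

There are exceptional complexes $E_1,\dots,E_n$ of shift $0$ or $1$ with $\RHom(T_j,E_i)=\delta_{ij}R_i$. Over $K$ they are the simple objects of the heart defined by $T$, and they form an exceptional sequence in a suitable order \cite{ST}. The functor $\Hom(T_m,-)$, where $T_m=T/t^mT$, identifies the corresponding heart in $D^b(\Lambda_m)$ with $\operatorname{mod}A'_m$. By triangularity, each locally free $A'_m$-module is filtered by the reductions of the $E_i$. In particular, it is a perfect complex over $\Lambda_m$.

With $\langle X,Y\rangle=\sum_s(-1)^s\rk\Hom(X,Y[s])$, define $B_T=(b_{ij})$ by
\[b_{ij}=\big(\langle E_i,E_j\rangle-\langle E_j,E_i\rangle\big)/d_i,\]
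and put $\ca_T=\ca(B_T)$. The matrix $B_\Lambda$ is acyclic with Cartan counterpart $C$. We will see in Proposition~\ref{p:fold} that the matrices $B_T$ run through its mutation class.

\section{The main theorem}\label{s:main}

\subsection{Grassmannians of locally free modules}
For a lattice $N$ over an order $\Gamma$ as above, let $\Gr^{lf}_e(N_m)$ be the variety of locally free submodules of $N_m$ with rank vector $e$. Put
\[F_m(N)=\sum_e\chi\big(\Gr^{lf}_e(N_m)\big)\,y^e .\]
For the orders $A$ and $A'$, local freeness refers to the subrings $R_i$.

\subsection{The Caldero--Chapoton map}
For an indecomposable object $M$ put
\[N^T_M=N'\oplus N'',\qquad N'=\Hom_\cd(T,M),\qquad N''=\Hom_\cd(T,\Phi M).\]
The reduction of $N^T_M$ modulo $t^m$ is the locally free module $\Hom_{\cc_m}(T,M)$. Choose a triangle $M\to T^0[2]\to T^1[2]\to M[1]$ in $\cc_K$ with $T^0,T^1\in\operatorname{add}T$, and let $\coind_TM=[T^0]-[T^1]\in\Z^n$. The \emph{Caldero--Chapoton map} of $\cc_m$ with respect to $T$ is
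\[\X^T_M=x^{-\coind_TM}\sum_e\chi\big(\Gr^{lf}_e(\Hom_{\cc_m}(T,M))\big)\,x^{B_Te}\,y^e .\]
For $y_i=1$, this is the formula of \cite{FGL} with $\cc_m$ in place of the cluster tube.

\begin{theorem}\label{t:main}
Let $C$ be a connected symmetrizable Cartan matrix of size $n$, with any acyclic orientation, and let $m\ge1$.
\begin{enumerate}
\item If $M$ is transjective, then $\X^T_M$ is a cluster variable of $\ca_T$ for every $T$.
\item Let $m=1$. The map $\X^T_?$ is a bijection from the indecomposable objects of $\cc_m$ onto the cluster variables of $\ca_T$ for every $T$ if and only if one of the following holds:
\begin{itemize}
\item $C$ is symmetric, or $n=2$;
\item $C$ is of finite type;
\item $C$ is of type $B_l^{(1)}$, $C_l^{(1)}$, $F_4^{(1)}$, $G_2^{(1)}$ or $A_{2l}^{(2)}$.
\end{itemize}
In all other cases, some $T$ has a summand $T_k$ for which $\X^T_{T_k}$ is not a cluster variable.
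\item Let $m\ge2$. Then $\X^T_?$ is such a bijection for every $T$ in the cases listed in {\rm(2)}, and also in types $D_{l+1}^{(2)}$, $A_{2l-1}^{(2)}$, $E_6^{(2)}$ and $D_4^{(3)}$.
\end{enumerate}
\end{theorem}

\section{Exceptional complexes}\label{s:exc}

\subsection{Reformulation of the main result}
Let $c=\operatorname{lcm}(d_i)$, and grade $\Lambda$ by $\frac1c\Z$ with $\deg t^{1/d_i}=1/d_i$. Gradings refer to the polynomial versions of our rings and lattices, of which these are the completions. We write $X\langle s\rangle$ for $X$ with all degrees raised by $s$.

Every rigid lattice $X$ can be graded. Indeed, the rigid module $\ov X$ is gradable, a homogeneous lift of its structure maps is a rigid lattice by Nakayama's lemma, and Theorem~\ref{t:gls}(2) applies. Hence $A$ and $N^T_M$ are graded.

Let $N$ be a graded lattice. The grading defines a $\C^\times$-action on $\Gr^{lf}_e(N_m)$, so $F_m(N)$ can be computed from graded submodules alone. These are generated in a bounded range of degrees. For large $m$ they therefore correspond to the graded saturated sublattices of $N$, and hence to the graded submodules of $N[t^{-1}]$. Thus $F_m(N)$ has a stable value $F_\infty(N)$ for $m\gg0$. It is the generating function of the Euler characteristics of the varieties of graded submodules of $N[t^{-1}]$.

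\begin{proposition}\label{p:fold}
Mutation of $T$ induces matrix mutation of $B_T$. The map
\[M\mapsto x^{-\coind_TM}F_\infty(N^T_M)(\hat y)\]
is a bijection onto the cluster variables of $\ca_T$. Consequently, $\X^T_M$ is a cluster variable if and only if $F_m(N^T_M)=F_\infty(N^T_M)$.
\end{proposition}
\begin{proof}
Graded $\Lambda[t^{-1}]$-modules are the representations of an acyclic quiver with vertices $(i,s)$, where $s\in\frac1c\Z/\frac1{d_i}\Z$. The functor $\tau$ induces its Auslander--Reiten translation. The objects $T_i\langle s\rangle$ form a cluster-tilting object $\widetilde T$ in the cluster category of this quiver, and the $\End(\widetilde T)$-module attached to $M$ is the graded module $N^T_M[t^{-1}]$.

By \cite{CK,Palu,FK}, the cluster variable of $M$ at the seed $\widetilde T$ has $g$-vector $-\coind_{\widetilde T}M$, and its $F$-polynomial is given by the Grassmannians of this module. The exchange matrix $\tilde b$ of $\widetilde T$ is the antisymmetrized Euler form on the objects $E_i\langle s\rangle$ \cite{ST}.

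Since the $E_i$ form an exceptional sequence, the entries $\tilde b_{(i,s),(j,s')}$ vanish for $i=j$ and have a common sign for fixed $i\ne j$. Their sum over $s$ is $b_{ij}$. This holds for every $T$. So mutation of $T$ at $k$ is the product of the commuting mutations of $\widetilde T$ at the vertices $(k,s)$. By this and the sign-coherence of $c$-vectors, the substitution $x_{(i,s)}\mapsto x_i$, $y_{(i,s)}\mapsto y_i$ turns these products into the seed mutations of $\ca_T$. Finally, $M$ is determined by its coindex, and $\X_M^T$ specializes to $x^{-\coind_TM}$ at $y=0$.
\end{proof}

\subsection{Tubes}\label{ss:tubes}
Let $C$ be non-symmetric of affine type, with $n\geq3$ and null root $\delta$. Consider a tube of $\Lambda_K$ of rank $p\ge2$ whose quasi-simple modules have weight $a$. Choose graded exceptional lattices $S^r$, $r\in\Z$, lifting these modules, such that $S^{r+1}\cong\tau S^r$ as ungraded lattices and $\Ext^1(S^r,S^{r+1})\cong O_a$ is generated in degree $0$. Serre duality gives $\tau S^r=S^{r+1}\langle\frac1a-1\rangle$. The \emph{drift} $\eta$ of the tube is defined by
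\[S^{r+p}=S^r\langle\eta\rangle.\]

Any $p-1$ consecutive $S^r$ behave like the simple representations of a linearly oriented quiver over $O_a$. So the exceptional lattices in the tube are the intervals $[r,s]$ with $0\le s-r\le p-2$, having top $S^r$ and socle $S^s$. Moreover:
\begin{itemize}
\item if $r\le r'\le s\le s'$, then $\Hom([r',s'],[r,s])\cong O_a$ is generated in degree $0$ by the map with image $[r',s]$;
\item if $r'<r\le s'+1\le s$, then $\Ext^1([r',s'],[r,s])\cong O_a$ is generated in degree $0$.
\end{itemize}
The second statement is Serre dual to the first. These groups vanish unless the stated condition holds after translating $[r,s]$ by a multiple of $p$.

\begin{proposition}\label{p:drift}
We have $\eta\le1$. In types $B_l^{(1)}$, $C_l^{(1)}$, $F_4^{(1)}$, $G_2^{(1)}$ and $A_{2l}^{(2)}$ we have $\eta<1$.
\end{proposition}
\begin{proof}
For a graded lattice $X$, let $[X]_i=\sum q^{\deg b}$, where $b$ runs through a homogeneous $O_{d_i}$-basis of $Xe_i$. Let $*$ denote the substitution $q\mapsto q^{-1}$. For adjacent $i,j$ put
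\[k_{ij}=\gcd(d_i,d_j),\qquad \beta_{ij}=g_{ij}\frac{1-q^{1/k_{ij}}}{1-q^{1/d_j}}.\]
By the standard resolution, the alternating sum of the Hilbert series of the $\Ext^s(X,Y)$ is
\[\langle X,Y\rangle_q=\sum_i\frac{[X]_i^*[Y]_i}{1-q^{1/d_i}}-\sum_{i\to j}\frac{[X]_i^*\beta_{ji}^*[Y]_j}{1-q^{1/d_j}}.\]
Serre duality reads $\langle X,\tau Y\rangle_q=q^{-1}\langle Y,X\rangle_q^*$.

Put $z=\frac\eta p+\frac1a$. The vector $v=\sum_{r=0}^{p-1}q^{-r\eta/p}[S^r]$ satisfies $\tau v=q^{z-1}v$. At $q=1$ it is a positive multiple of $\delta$. Apply Serre duality to $v$ and the lattice $O_{d_i}$ supported at $i$. This gives
\[(q^z+q^{1/d_i})v_i=\sum_{j\to i}q^{1/d_i}\beta_{ij}v_j+\sum_{i\to j}q^{z+1/d_i-1/k_{ij}}\beta_{ij}v_j .\]
Set $q=e^{2u}$ and divide by $q^{(z+1/d_i)/2}$. The equations become $\sum_jq^{\gamma_{ij}}C(u)_{ij}v_j=0$, where $\gamma_{ij}=-\gamma_{ji}$ and
\[C(u)_{ii}=2\cosh\big((z-\tfrac1{d_i})u\big),\qquad C(u)_{ij}=-g_{ij}\frac{\sinh(u/k_{ij})}{\sinh(u/d_j)}\quad(i\ne j).\]
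The diagram is a tree, so the factors $q^{\gamma_{ij}}$ disappear when the $v_i$ are rescaled by powers of $q$. Write $C(u)=C+u^2C_2+\cdots$ and multiply on the left by $\delta^{\rm tr}D$. We obtain $\delta^{\rm tr}DC_2\delta=0$, that is,
\[\sum_id_i\delta_i^2\Big(z-\frac1{d_i}\Big)^2=\sum_{\text{edges with }d_i<d_j}\frac{(d_j/d_i)^2-1}{6d_j}\,\delta_i\delta_j .\]
The table lists the roots of this equation, the tubes according to \cite{DR}, and the resulting bound on $\eta=p(z-\frac1a)$. Where $a$ is not given, we use only $a\le d$.
\[\small\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l|l|c}
\text{type}&(d_i)&\delta&z&p&\eta\le\\\hline
B_l^{(1)}&(2,\dots,2,1)&(1,1,2,\dots,2)&\frac12,\ \frac12+\frac1{2l-2}&2,\ l-1&\frac12\\
C_l^{(1)}&(2,1,\dots,1,2)&(1,2,\dots,2,1)&1-\frac1l,\ 1&l\ (a=1)&0\\
F_4^{(1)}&(2,2,2,1,1)&(1,2,3,4,2)&\frac23,\ \frac34&2,\ 3&\frac34\\
G_2^{(1)}&(3,3,1)&(1,2,3)&\frac12,\ \frac23&2&\frac23\\
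A_{2l}^{(2)}&(1,2,\dots,2,4)&(2,\dots,2,1)&\frac12,\ \frac12+\frac1{4l}&l\ (a=2)&\frac14\\\hline
D_{l+1}^{(2)}&(1,2,\dots,2,1)&(1,\dots,1)&\frac12,\ \frac12+\frac1l&l&1\\
A_{2l-1}^{(2)}&(1,\dots,1,2)&(1,1,2,\dots,2,1)&1-\frac1{2l-2},\ 1&2,\ l-1\ (a=1)&1\\
E_6^{(2)}&(1,1,1,2,2)&(1,2,3,2,1)&\frac34,\ \frac56&2,\ 3&1\\
D_4^{(3)}&(1,1,3)&(1,2,1)&\frac23,\ \frac56&2&1
\end{array}\]
In type $A^{(2)}_{2l-1}$ the condition $a=1$ refers to the tube of rank $l-1$.
\end{proof}

\subsection{Helices}
For an exceptional pair $(X,Y)$, let $V(X,Y)$ be the total cohomology of $\RHom(X,Y)$, and let $r(X,Y)$ be its rank. We call $X$ and $Y$ \emph{orthogonal} if $V(X,Y)=0$. We write composition as $V(X,Y)\otimes V(Y,Z)\to V(X,Z)$, the tensor product being over $\End(Y)$.

\begin{lemma}\label{l:exc}
\begin{enumerate}
\item The left and right mutations of an exceptional pair, formed in $\cd$, are exceptional complexes.
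\item Let $(X,Y)$ be an exceptional pair. Let $b$ be an entry that remains in the list $d_1,\dots,d_n$ after the weights of $X$ and $Y$ are deleted once each. There is an exceptional sequence $(X,Y,Z)$ in which $Z$ has weight $b$ and is not orthogonal to both $X$ and $Y$. The same holds with $Z$ on the left.
\item Consider an exceptional sequence whose terms have shift $0$ or $1$, and such that $\RHom$ between distinct terms lies in positive degrees. Then its terms are among the $E_i$ for some $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The sequence of projectives generates $\cd$. Mutate a generating complete exceptional sequence in $\cd$, and let $G$ be the new term. Then $\RHom(G,G)=O_a$ for some $a$, and the new sequence generates $\cd$. The exceptional complex $G'$ with $G'_K\cong G_K$ satisfies the same vanishing conditions as $G$ with respect to the other terms. Hence it lies in $\operatorname{thick}(G)\simeq K^b(\operatorname{proj}O_a)$, and so $G'\cong G$. Now use the transitivity of the braid group action.

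(2) Complete the pair by the simple objects of its perpendicular category, and join two terms if they are not orthogonal. This graph is connected, because connectedness is preserved by the braid group action. Take a shortest path $Z^0,\dots,Z^r$ from a new term of weight $b$ to a new term adjacent to $X$ or $Y$. Mutate $Z^0$ successively through $Z^1,\dots,Z^r$. Each step involves an exceptional pair, since the path has no chords. The result has weight $b$, and its class is $\sum a_s[Z^s]$ with $a_r\ne0$. Only $Z^r$ is adjacent to $X$ or $Y$, so the result is as required.

(3) We may work over $K$. The sequence generates $D^b(U^\perp)$ for a rigid module $U$, and it is a two-term simple-minded collection there. By \cite{BY} it is dual to a two-term silting object of $D^b(U^\perp)$. By \cite{Jas}, this object is the image of a support tilting pair $T$ containing $U$, under the left adjoint of the inclusion of $D^b(U^\perp)$. This $T$ is as required.
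\end{proof}

Let $(X^0,X^1)$ be an exceptional pair with $\rho=r(X^0,X^1)>0$, shifted so that $\RHom(X^0,X^1)$ lies in degree $0$. Mutation extends it to a \emph{helix} $(X^s)_{s\in\Z}$, with triangles
\[X^{s-1}\to V(X^s,X^{s+1})\otimes X^s\to X^{s+1}\to X^{s-1}[1].\]
The weights alternate, and $V(X^s,X^{s+1})\cong V(X^{s-1},X^s)^\vee$ as bimodules.

\begin{lemma}\label{l:growth}
Suppose that $\rho>2d$.
\begin{enumerate}
\item Let $(X^0,X^1,Z)$ be exceptional, with $Z$ not orthogonal to both $X^0$ and $X^1$. For $s\ll0$ we have $r(X^s,Z)\ge(\frac\rho d-1)\,r(X^{s+1},Z)>0$, and composition gives an exact sequence
\[0\to V(X^{s+2},Z)\to V(X^s,X^{s+1})\otimes V(X^{s+1},Z)\to V(X^s,Z)\to0.\]
\item Let $(Y,X^0,X^1)$ be exceptional. Suppose that $\RHom(Y,X^0)$ and $\RHom(Y,X^1)$ lie in degree $0$, and that $0<r(Y,X^0)\le r(Y,X^1)$. For $s\geq1$ the complex $\RHom(Y,X^{s+1})$ lies in degree $0$, we have $r(Y,X^{s+1})\ge(\frac\rho d-1)\,r(Y,X^s)$, and composition gives an exact sequence
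\[0\to V(Y,X^{s-1})\to V(Y,X^s)\otimes V(X^s,X^{s+1})\to V(Y,X^{s+1})\to0.\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The integers $h_s=\langle X^s,Z\rangle$ are not all zero. They satisfy $h_s=\frac\rho bh_{s+1}-h_{s+2}$, where $b$ is the weight of $X^{s+1}$. Their absolute values cannot decrease forever as $s\to-\infty$. Once $|h_{s+1}|\ge|h_{s+2}|$, all earlier terms have the sign of $h_{s+1}$ and grow as claimed. Apply $\RHom(-,Z)$ to a triangle of the helix. For $s\ll0$ we get three nonzero complexes, each concentrated in one degree, and the middle rank is the sum of the other two. So they form a short exact sequence.

(2) Apply $\RHom(Y,-)$ and argue in the same way, by induction on $s$.
\end{proof}

\subsection{Full bimodules}
Let $V\neq0$ be a lattice over $O_a\otimes_RO_b$. For $\beta\in[0,1)\cap\frac1b\Z$ put
\[\varphi(V,\beta)=\dim\big((t^{1-1/a}\otimes t^{1-1/b-\beta})\ov V\big)\big/\rk V.\]
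The numerator is also the dimension of the image of $t^{1-1/a}\otimes1$ on $V/(1\otimes t^{\beta+1/b})V$. We have $\varphi(V,1-\frac1b)=\frac1a$. We call $V$ \emph{full} if $\varphi(V,0)>0$. Write $\lfloor\beta\rfloor_b=\lfloor b\beta\rfloor/b$.

\begin{lemma}\label{l:phi}
\begin{enumerate}
\item If $V/V^0$ is a nonzero quotient lattice, then $\varphi(V/V^0,\beta)\ge\varphi(V,\beta)-\rk V^0/\rk V$.
\item If $V'\ne0$ is a lattice over $O_b\otimes_RO_{b'}$, then $\varphi(V\otimes_{O_b}V',\lfloor\beta\rfloor_{b'})\ge\varphi(V,\beta)/(bb')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is clear. For (2) put $\alpha=\lfloor\beta\rfloor_{b'}+\frac1{b'}$, so that $\beta+\frac1{bb'}\le\alpha\le1$. As an $O_b$-module,
\[V'/(1\otimes t^\alpha)V'\cong\bigoplus_{s=1}^{\rk V'/b}O_b/(t^{\alpha_s}),\qquad 0\le\alpha_s\le1.\]
Counting dimensions shows that the mean of the $\alpha_s$ is $\alpha$. Hence $\alpha_s\ge\beta+\frac1b$ for a proportion at least $\frac1{bb'}$ of the indices. After tensoring with $V$, each such index contributes at least $\varphi(V,\beta)\rk V$ to the image of $t^{1-1/a}$.
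\end{proof}

A \emph{family of weight $a$} is a sequence of exceptional pairs $(X,X')$ in which $X$ has weight $a$, $X'$ has a fixed weight $b$, and $r(X,X')\to\infty$. It \emph{has level $\beta$} if the numbers $\varphi(V(X,X'),\beta)$ are eventually bounded below by a positive constant. Every family has level $1-\frac1b$.

\begin{lemma}\label{l:step}
Consider a family $(X^0,X^1)$ of weight $a$ and level $\beta$, and a weight $b'$ as in Lemma~\ref{l:exc}(2). For each member choose $Z$ of weight $b'$ as in that lemma, and any sufficiently negative even $s$. Then the pairs $(X^s,Z)$ form a family of weight $a$ and level $\lfloor\lfloor\beta\rfloor_a\rfloor_{b'}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:growth}(1), $V(X^s,Z)$ is a quotient of
\[V(X^s,X^{s+1})\otimes V(X^{s+1},X^{s+2})\otimes V(X^{s+2},Z)\]
by a sublattice whose share of the rank tends to $0$ along the family. The first factor is isomorphic to $V(X^0,X^1)$. Apply Lemma~\ref{l:phi}.
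\end{proof}

\begin{proposition}\label{p:level}
Let $C$ be non-symmetric and indefinite, with $n\ge3$. There is a family of some weight $a>1$ and of level $0$.
\end{proposition}
\begin{proof}
By \cite{Sev}, a connected acyclic diagram with at least three vertices and a finite mutation class is Dynkin or extended Dynkin. So the entries of the matrices $B_T$ are unbounded, and suitable pairs $(E_i,E_j)$ form a family. If both of its weights are $1$, apply Lemma~\ref{l:step} with $b'>1$. After moving one step along the helices if necessary, we have a family of weight $a>1$.

Let $\beta$ be the smallest level of any family of weight $a$, and let $b$ be the second weight of a family attaining it. Then $\beta\in\frac1b\Z$. By Lemma~\ref{l:step} and minimality, $\beta\in\frac1a\Z$ and $\beta\in\frac1{b'}\Z$ for each remaining weight $b'$. Since $\gcd(d_1,\dots,d_n)=1$, we get $\beta=0$.
\end{proof}

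\section{Grassmannians of locally free submodules}\label{s:gr}

Fix $T$ and $M$. Scaling $A''$ and $N''$ gives a second $\C^\times$-action on the Grassmannians. Hence $F_m(N^T_M)$ can be computed from the submodules of the form $U'\oplus U''$, with $U'\subseteq N'_m$ and $U''\subseteq N''_m$.

\subsection{Obstructions to lifting}

\begin{lemma}\label{l:obs}
Let $M$ be a rigid lattice. Let $U\subseteq\ov{N'}$ be a graded locally free $\ov{A'}$-submodule, with quotient $Q$.
\begin{enumerate}
\item The graded space $\Ext^1_{\ov{A'}}(U,Q)$ is a subquotient of
\[\textstyle\bigoplus_j\Hom(Qe_j\otimes_{\ov R_j}\ov E_j,\ov M[2]).\]
\item If $\Hom(E_j,M[2])\ne0$, then $E_j=Y[1]$ for a lattice $Y$ with $Y_K\subseteq(\tau T_j)_K$, and $N''e_j\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $(\mathcal T,\mathcal F)$ be the torsion pair defined by $\ov T$. We view $U$, $\ov{N'}$ and $Q$ as objects of the tilted heart. Then $\ov{N'}$ is the torsion part $L$ of $\ov M$. The class $\mathcal T$ is closed under subobjects in the heart, so $U\in\mathcal T$. Thus $U$ is a module and a perfect complex. By Theorem~\ref{t:gls}(1) we have $\Ext^2_{\ov\Lambda}(U,U)=0$. Therefore $\Hom(U,Q[1])$ is a quotient of $\Ext^1_{\ov\Lambda}(U,L)$. The latter embeds in $\Ext^1_{\ov\Lambda}(U,\ov M)$, since $\Hom(U,\ov M/L)=0$.

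The map $U\to\ov M$ has kernel $H^{-1}(Q)$. Its image $I$ satisfies $\Ext^1(I,\ov M)=0$, because $\ov M$ is rigid of injective dimension at most $1$. Hence $\Ext^1(U,\ov M)$ embeds in $\Ext^1(H^{-1}(Q),\ov M)=\Hom(Q,\ov M[2])$. Finally, $Q$ is filtered by the objects $Qe_j\otimes\ov E_j$.

(2) Work over $K$. The hypothesis forces $E_j=Y[1]$ with $Y\in\mathcal F$. Serre duality gives a nonzero map $Y\to\tau T_j$, and $\tau T_j\in\mathcal F$. This map is injective because $Y[1]$ is simple in the heart. So $\Ext^1(Y,M)$ is a quotient of $\Ext^1(\tau T_j,M)=N''e_j$.
\end{proof}

\begin{proposition}\label{p:one}
If $M$ is an exceptional lattice with $N''=0$, then $F_m(N^T_M)=F_\infty(N^T_M)$ for all $m$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{l:lift} and~\ref{l:obs}, the reduction of graded locally free submodules from $N'_{s+1}$ to $N'_s$ is surjective, and its fibres are affine spaces.
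\end{proof}

\begin{proposition}\label{p:tube}
In the setting of Section~\ref{ss:tubes}, let $M$ be an exceptional lattice in a tube of drift $\eta<m$. Then $F_m(N^T_M)=F_\infty(N^T_M)$ for every $T$.
\end{proposition}
\begin{proof}
After applying a power of $\tau$ to $T$ and $M$, we may assume that each $T_j$ is preprojective or regular. Then $N''e_j=\Hom(M,\tau^2T_j)^\vee$ vanishes unless $T_j$ lies in the tube of $M$. When it is nonzero, it has rank one over $R_j$; let $h_j:M\to\tau^2T_j$ be the generating map.

A locally free submodule $U''\subseteq N''_m$ is determined by the set $J$ of indices $j$ with $N''e_j\neq0$ and $U''e_j=0$. A composite of generating maps between intervals is a generator or zero. So the sets $J$ that occur do not depend on $m$.

By Serre duality, $U'A''\subseteq U''$ holds if and only if $h_jf=0$ for all $f\in U'$ and $j\in J$. The $h_j$ have saturated images and nested kernels. The intersection $M^J$ of these kernels is an interval or zero, and the condition says that $U'\subseteq\Hom(T,M^J)_m$. Thus
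\[F_m(N^T_M)=\sum_Jy^{e(J)}F_m\big(\Hom_\cd(T,M^J)\big),\]
where $e(J)$ is the rank vector of $U''$ and the lattices on the right are taken over $A'$.

It remains to show that graded locally free submodules of $\Hom(T,M^J)_{m'}$ are unobstructed for $m'\ge m$. Write $M^J=[r,s]$ and apply Lemma~\ref{l:obs} to it. An index $j$ contributes only if $T_j$ lies in the tube and $\Hom(T_j,M^J)\ne0$. Grade $T_j$ as $[r',s']$ with $r\le r'\le s\le s'$. Then $Qe_j$ is generated in degree $0$.

The lattice $Y=E_j[-1]$ is regular, because $Y_K\subseteq(\tau T_j)_K$ and $\Ext^1(Y,M^J)\ne0$. Hence $Y=[r'',s'+1]$ with $r'<r''$. There is an integer $k$ with $r''<r+kp\le s'+2$, and $\Ext^1(Y,M^J)$ is generated in degree $-k\eta$. Since $r<r''$ and $s'+2-r\le2p-2$, we have $k=1$.

So the obstruction space lies in degrees at least $-\eta>-m'$. By Lemma~\ref{l:lift} the obstruction has degree $-m'$, and therefore it vanishes.
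\end{proof}

\subsection{Small quotients of a projective module}
Let $i,j,k$ be distinct. We consider two situations.
\begin{itemize}
\item[(I)] The sequence $(E_k,E_i,E_j)$ is exceptional. The complexes $\RHom$ between consecutive terms lie in degree $1$, and the one between the outer terms lies in degree $2$.
\item[(II)] The same holds for $(E_j,E_k,E_i)$.
\end{itemize}
Put $V=V(E_k,E_i)$. For $\xi\in V$ we define an $R_j$-linear map $\mu(\xi):L\to L'$. In case (I) it is composition with $\xi$, from $V(E_i,E_j)$ to $V(E_k,E_j)$. In case (II) it is the $R$-dual of composition with $\xi$, from $V(E_j,E_i)^\vee$ to $V(E_j,E_k)^\vee$. In both cases $R_k$ acts on $L'$, and $\mu(\varepsilon_k\xi)=\varepsilon_k\mu(\xi)$.

For a module $W$ over $\C[\varepsilon]/(\varepsilon^b)$, let $\mathbb P(W)$ be the variety of its free submodules of rank one. It is an affine bundle over the projective space of $\varepsilon^{b-1}W$. So $\chi(\mathbb P(W))$ is the number $\fr(W)$ of free summands of $W$.

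\begin{lemma}\label{l:count}
In cases {\rm(I)} and {\rm(II)}, consider the variety of locally free quotients of $e_kA_m$ that have rank one at $i,j,k$ and vanish elsewhere. Its Euler characteristic is
\[\int_{\xi\in\mathbb P(V_m)}\fr\ker\big(\mu(\xi):L_m\to L'_m\big)\,d\chi .\]
Here $\mathbb P$ is taken over $R_i/(t^m)$ and $\fr$ over $R_j/(t^m)$.
\end{lemma}
\begin{proof}
We work modulo $t^m$ and omit the index $m$. It suffices to count quotients $Q'\oplus Q''$, where $Q'$ is a quotient of $e_kA'$ and $Q''$ is a quotient of $Q'\otimes_{A'}A''$. The vertex $k$ lies in the support of $Q'$.

We have $\Hom(T,\Phi T[s])=0$ for $s>0$. So $\Phi$ is right exact for the $t$-structure of $T$, and $Q'\otimes_{A'}A''=H^0(\Phi Q')$. With Serre duality this gives, for every vertex $b$,
\[\Hom_{A'}(Q'\otimes_{A'}A'',E_b)=\Hom(\Phi Q',E_b)=\Hom_\C\big(\Hom(E_b,Q'[2]),\C\big).\]
For $b\in\{i,j\}$ this space vanishes, except for $b=j$ in case (II).

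The locally free quotients of $e_kA'$ of rank one at $k$ and $i$, and zero elsewhere, are the extensions $G_\xi$ of $E_k$ by $E_i$. They are parametrized by $\xi\in\mathbb P(V)$.

In case (I) we get $Q''=0$, and $Q'$ is an extension of some $G_\xi$ by $E_j$. For fixed $\xi$, these quotients are parametrized by $\mathbb P(\Ext^1(G_\xi,E_j))=\mathbb P(\ker\mu(\xi))$.

In case (II) we have $\Ext^1(E_k\oplus E_i,E_j)=0=\Ext^1(E_j,E_i)$. Hence $Q'=G_\xi$ and $Q''=E_j$. For fixed $\xi$, the quotients are parametrized by $\mathbb P$ of the dual of $\Hom(E_j,G_\xi[2])$. This dual is again $\ker\mu(\xi)$.
\end{proof}

\begin{corollary}\label{c:fail}
In case {\rm(I)} or {\rm(II)}, put $a=d_k$ and suppose the following.
\begin{enumerate}
\item[(a)] The bimodule $V$ is full.
\item[(b)] For $\xi\ne0$, the elementary divisors of $\mu(\xi)$ depend only on the largest $s$ with $\xi\in\varepsilon_k^sV$.
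\item[(c)] For $s=a-1$, one of them is nonzero and divisible by $t$.
\end{enumerate}
Then $F_1(N^T_{T_k})\ne F_\infty(N^T_{T_k})$.
\end{corollary}
\begin{proof}
We have $N^T_{T_k}=e_kA$. The $R_j$-rank $\kappa$ of $\ker\mu(\xi)$ is the same for all $\xi\ne0$, and only values $s<a$ occur on $\mathbb P(V_m)$. So for $m\gg0$ the integral in Lemma~\ref{l:count} equals $\kappa\rk V/d_i$.

For $m=1$ the integrand is $\kappa+f(s)$, where $f(s)$ counts the nonzero elementary divisors that are divisible by $t$. The numbers $g(s)=\chi(\mathbb P(\varepsilon_k^s\ov V))=\dim\varepsilon_k^s\varepsilon_i^{d_i-1}\ov V$ are non-increasing, and $g(a)=0$. The two integrals therefore differ by
\[\sum_{s<a}f(s)\big(g(s)-g(s+1)\big)\ge f(a-1)\,g(a-1)>0.\qedhere\]
\end{proof}

\section{The proof of the main theorem}\label{s:proof}

By Proposition~\ref{p:fold}, we have to decide when $F_m(N^T_M)=F_\infty(N^T_M)$. This question is unchanged when $\tau$ is applied to both $T$ and $M$.

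\subsection{The cases in which the formula holds}
If $M$ is transjective, we may assume that it is an injective lattice $\nu P$. Then $N''=\Hom(T,P[2])=0$, and Proposition~\ref{p:one} applies. This proves (1). It also settles finite type and $n=2$, where every indecomposable object is transjective.

If $C$ is symmetric, then all $d_i$ equal $1$, and $A$ and $N^T_M$ are obtained by extension of scalars from $\C$. The same is true of their graded locally free submodules. So $F_m(N^T_M)$ does not depend on $m$.

If $C$ is non-symmetric and affine with $n\geq 3$, every indecomposable object that is not transjective lies in a tube of rank at least $2$. Propositions~\ref{p:drift} and~\ref{p:tube} now give (3) and the sufficiency in (2).

\subsection{Four twisted affine types}\label{ss:twisted}
Let $C$ be of type $D_{l+1}^{(2)}$, $A_{2l-1}^{(2)}$, $E_6^{(2)}$ or $D_4^{(3)}$, and put $a=d\in\{2,3\}$. The first vertex in the table, which we call $0$, is a leaf with $d_0=\delta_0=1$. The roots $\alpha_0$ and $\delta-\alpha_0$ give exceptional lattices of weight $1$ with disjoint supports. In a suitable order they form an exceptional pair $(X,X')$ with $\Ext^1(X,X')\cong R^2$. Here $X$ is preinjective and $X'$ is preprojective.

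By Lemma~\ref{l:exc}(2), there is an exceptional sequence of lattices $(Y,X,X')$ in which $Y$ has weight $a$ and is not orthogonal to both $X$ and $X'$. Since $\langle\delta,Y\rangle=0$, the lattice $Y$ is regular. Hence $V(Y,X)=\Hom(Y,X)$ and $V(Y,X')=\Ext^1(Y,X')$, and these have the same rank $r>0$. This rank is divisible by $a$. The symmetrized Euler form is positive semidefinite, so $r^2\le4a$. Therefore $r=a$.

By Lemma~\ref{l:exc}(3), there is $T$ with $(E_k,E_i,E_j)=(Y[1],X,X')$. This is case (I). The bimodule $V$ is free of rank one over $R_k$, and $d_i=1$. So conditions (a) and (b) of Corollary~\ref{c:fail} hold.

For $\xi\ne0$ the map $\mu(\xi)$ is injective. Otherwise, over $K$, the map $\xi$ would lift to a non-split extension $G$ of $X$ by $X'$. Then $G$ would be an indecomposable module of class $\delta$ in the tube of $Y$. But every module in that tube has dimension divisible by $a$ at the vertex $0$, whereas $\delta_0=1$.

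For $s=a-1$, the reduction of $\mu(\xi)$ modulo $t$ has image in the one-dimensional space $\varepsilon_k^{a-1}\ov{L'}$. Since $L\cong R^2$, condition (c) holds. Thus $\X^T_{T_k}$ is not a cluster variable for $m=1$.

\subsection{Indefinite types}
Let $C$ be non-symmetric and indefinite, with $n\ge3$. Take a family of weight $a>1$ and level $0$ from Proposition~\ref{p:level}, and apply Lemma~\ref{l:step} once more. Put
\[(Y,W^0,W^1)=(X^s,X^{s+1},Z),\]
shifted so that $Y$ is a lattice and all three complexes $\RHom$ lie in degree $0$. This is possible by Lemma~\ref{l:growth}(1). We choose $s$ so negative that $\sigma=r(W^0,W^1)$ tends to infinity along the family and exceeds $2d$ times the length of the $\Lambda_K$-module underlying $Z$.

Extend $(W^0,W^1)$ to a helix and put $r_u=r(Y,W^u)$. Lemma~\ref{l:growth}(2) applies. The numbers $\varphi(V(Y,W^1),0)$ are bounded away from zero. By Lemma~\ref{l:phi}, we can therefore fix a member of the family such that
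\begin{equation}\label{e:good}
V(Y,W^2)\text{ and }V(Y,W^3)\text{ are full},\qquad r_2/d-r_1>a.
\end{equation}

\emph{Step 1: $W^2$ and $W^3$ have shift $1$.} Work over $K$, in the abelian subcategory of rank two generated by the modules underlying $W^0$ and $W^1$. Its quadratic form is $bx^2+b'y^2-\sigma xy$ with $b,b'\le d$. So every exceptional object of this subcategory that is not simple has length greater than $\sigma/(2d)$. Hence the module underlying $W^1$ is simple in this subcategory.

It follows that the triangle $W^0\to V(W^1,W^2)\otimes W^1\to W^2$ is not a shift of a short exact sequence of modules. The shifts of $W^0,\dots,W^3$ are non-decreasing, and they lie in $\{0,1\}$ because $\Hom(Y,W^u)\ne0$. This proves the claim.

\emph{Step 2: construction of $T$.} Define the left mutation $Y'$ by the triangle
\[Y'\to V(Y,W^2)\otimes Y\to W^2\to Y'[1].\]
By Step 1, $Y'$ is a lattice. The sequence $(Y',Y,W^3)$ is exceptional, and $V(Y',Y)=\Hom_{O_a}(V(Y,W^2),O_a)$. The complex $\RHom(Y',W^3)$ is the cone of the map
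\[\gamma:V(W^2,W^3)\to\Hom_{O_a}\big(V(Y,W^2),V(Y,W^3)\big)=V(Y',Y)\otimes V(Y,W^3)\]
given by composition.

Let $w$ be a nonzero element of $\ov{V(W^2,W^3)}$. The subspace $\ov{V(Y,W^2)}\otimes w$ has dimension at least $r_2/d$. By Lemma~\ref{l:growth}(2), the kernel of composition modulo $t$ has dimension $r_1$. So \eqref{e:good} gives
\begin{equation}\label{e:rank}
\dim\operatorname{im}\ov\gamma(w)>a\qquad\text{for all }w\ne0.
\end{equation}
In particular $\gamma$ is injective, and $\RHom(Y',W^3)=\operatorname{coker}\gamma$ lies in degree $0$. By Lemma~\ref{l:exc}(3), there is $T$ with
\[(E_j,E_k,E_i)=(Y'[1],\,Y,\,W^3[-1]).\]
This is case (II), with $V=V(Y,W^3)$ and $L'\cong V(Y,W^2)$.

\emph{Step 3: the conditions of Corollary~\ref{c:fail}.} Condition (a) is part of \eqref{e:good}.

Let $\xi\in V\setminus\varepsilon_kV$, and let $\zeta$ be a nonzero element of $\ov{V(Y',Y)}$. Then $\zeta\otimes\xi$ is a nonzero map whose image lies in $\ov R_k\xi$, a space of dimension $a$. By \eqref{e:rank}, it is not in the image of $\ov\gamma$. So composition with $\xi$ is injective modulo $t$, and its dual $\mu(\xi)$ is surjective. Hence $\mu(\varepsilon_k^s\xi)$ has cokernel $L'/\varepsilon_k^sL'$. This gives (b).

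Since $L'$ is full, $\varepsilon_j^{d_j-1}L'\not\subseteq\varepsilon_kL'$. As $a\ge2$, the $R_j$-module $L'/\varepsilon_k^{a-1}L'$ therefore has a summand $R_j/(t)$. This gives (c).

So $\X^T_{T_k}$ is not a cluster variable for $m=1$, and Theorem~\ref{t:main} is proved.\hfill$\Box$

\subsection{An example}
In type $D_3^{(2)}$, the construction of Section~\ref{ss:twisted} with $(k,i,j)=(1,2,3)$ gives the weights $(2,1,1)$ and
\[B_T=\begin{bmatrix}0&-1&1\\2&0&-2\\-2&2&0\end{bmatrix}.\]
The lattice $e_1A$ has the form $O_2\to O_2\rightrightarrows O_2\to O_2$, placed at the vertices $1,2,3,1$. The outer maps are identities, and the two middle maps are $1$ and $t^{1/2}$. Hence
\[F_m(e_1A)=1+y_1\big(1+2y_3+y_3^2+c_my_2y_3+2y_2y_3^2+y_2^2y_3^2\big)+y_1^2y_2^2y_3^2,\]
where $c_m$ counts the free $R/(t^m)$-submodules of rank one of $O_2/(t^m)$ that are stable under $t^{1/2}$.

For $m\ge2$ there are none, because $t$ is not a square modulo $t^m$. At $y_i=1$ we then obtain the cluster variable
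\[\X^T_{T_1}=\frac{(x_1+x_2^2+x_3^2)^2}{x_1x_2^2x_3^2}.\]
For $m=1$ the socle is such a submodule, and $\X^T_{T_1}$ exceeds this cluster variable by $1/x_1$.

\end{document}
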